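\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Op}{\mathcal{O}}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\ps}[1]{[[#1]]}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\rd}{rd}
\numberwithin{equation}{section}

\begin{document}
\title{On the growth of class groups and even $K$-groups in noncommutative $p$-adic Lie extensions}
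\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\footnotesize
\noindent Fix an odd prime $p$. In a general noncommutative $p$-adic Lie extension of a number field, the formulas of Perbet and Lim describe only the $p^n$-torsion of the class group and of the even $K$-groups of the $n$-th layer. We obtain formulas for the whole Sylow $p$-subgroup. Suppose that the Galois group is uniform and split solvable, as in nilpotent and false Tate extensions. We show that the class number of a layer of degree $N$ has $p$-adic valuation $\mu N+O(p^{-g}N\log N)$, where $g$ is the smallest gap between the exponents defining the layer. Apart from finiteness of the set of ramified primes, nothing is assumed about the base field, the ramification or the Iwasawa module. For an arbitrary uniform Galois group, we extend Perbet's formula to the whole $p$-class group when the Iwasawa module has large enough codimension. For the division fields of an elliptic curve, pseudo-nullity suffices. The same results hold for the groups $K_{4k-2}$ of rings of integers of totally real fields. The proofs combine Iwasawa theory with archimedean bounds applied to suitably chosen subfields.
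\end{abstract}

\section{Introduction}

A theorem of Iwasawa \cite{Iw59} states that the class number of the $n$-th layer of a $\Zp$-extension has $p$-adic valuation $\mu p^n+\lambda n+\nu$ for large $n$. Cuoco and Monsky \cite{CM} proved an asymptotic version for $\Zp^d$-extensions, with main term $\mu p^{dn}$. Venjakob \cite[p.~187]{V03} predicted a similar formula for false Tate extensions. One may ask more generally whether the $\mu$-invariant governs class numbers in every $p$-adic Lie extension.

Let $F_\infty/F$ be a finitely ramified extension whose Galois group $G$ is a uniform pro-$p$ group of dimension $d$, and let $F_n$ be the fixed field of $G^{p^n}$. Perbet \cite{Per} showed that
\begin{equation}\label{perbet}
\log_p\big|\mathrm{Cl}(F_n)[p^n]\big|=\mu p^{dn}+O(np^{(d-1)n}),
\end{equation}
and Lim \cite[Theorem 4.3.1]{Lim} proved the analogue for $K_{2i-2}(\Op_{F_n})[p^n]$. These results do not see classes of order larger than $p^n$, so they give no upper bound for the order of the Sylow $p$-subgroup. The whole Sylow subgroup has been studied for groups of the form $\Zp^{d-1}\rtimes\Zp$ by Lei \cite{Lei}, Liang--Lim \cite{LL} and Lim \cite[Theorem 4.3.5]{Lim}. Their statements carry hypotheses on the ramification or on the Iwasawa module, and we make no use of them.

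Our main result (Theorem \ref{main}) is an unconditional formula for the whole $p$-class group when $G$ is split solvable. Such a group has a normal series $1=H_0\subset\dots\subset H_s=G$ with torsion-free abelian quotients on which $G$ acts by scalars. Integers $0=n_0<n_1\le\dots\le n_s$ define a layer $F_{\bn}$, namely the fixed field of $\prod_j H_j^{p^{n_j}}$. We prove that its class number satisfies
\begin{equation}\label{intro}
\ord_p h(F_{\bn})=\mu N+O\big(p^{-g}N\log N\big),\qquad N=[F_{\bn}:F],\quad g=\min_j\,(n_j-n_{j-1}),
\end{equation}
uniformly in $\bn$. For $s=1$ this gives the main term of Cuoco and Monsky. In general, the formula has a power-saving error term when the $n_j$ grow linearly at distinct rates. It remains an asymptotic formula when the $n_j$ differ from one another only logarithmically (Corollary \ref{maincor}).

For the layers $F_n$ themselves and an arbitrary $G$, Theorem \ref{standard} extends \eqref{perbet} to the whole $p$-class group when the codimension of the Iwasawa module is large compared with the character degrees of $G$. For a non-CM elliptic curve $E$, this shows that the pseudo-nullity predicted by Coates and Sujatha \cite{CS} implies $\ord_p h(F(E[p^n]))=O(np^{3n})$. We also treat arbitrary groups with a quotient $\Zp$ (Theorem \ref{cyc}). All three theorems hold equally for $K_{2i-2}$ when $F$ is totally real and $i$ is even.

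The difficulty is that the structure of the Iwasawa module does not control the orders of individual classes. We control them by the elementary bound for the class number in terms of the discriminant. Applied to a layer of degree $N$, this bound gives only $O(N\log N)$, which exceeds the main term. We therefore apply it to subfields. For \eqref{intro}, we construct norms on almost all of the group algebra of $\Gal(F_{\bn}/F)$ in which a given element of the Iwasawa algebra is dominated by a single monomial. It follows that a moderate power of any ideal class is a product of classes coming from subfields whose degrees add up to $O(p^{-g}N)$. For Theorem \ref{standard}, we use the fact that $p$-groups are monomial to bound the exponent of the $p$-class group of an arbitrary Galois $p$-extension (Corollary \ref{expcor}).

Several ingredients have precedents. Iwasawa \cite{Iw72} already bounded $\mu$ by estimating the size of class numbers, and passage to subfields by group-ring relations goes back to Brauer \cite{Br}. Subsection \ref{inv} follows Perbet, and Subsection \ref{comm} is in the spirit of \cite{CM}. Our norms are modelled on the filtrations of Lazard \cite{Laz} and Schneider--Teitelbaum \cite{ST}.

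We do not obtain an unconditional formula for the layers $F_n$ of a noncommutative extension. Subsection \ref{limits} shows that the inputs used here cannot give one. Nor do we treat the higher $K$-groups of arbitrary number fields, for which we lack the archimedean bound.

Section \ref{alg} contains the algebraic results. Section \ref{arith} supplies the archimedean bounds and the descent statements. The growth formulas are proved in Section \ref{results}, and Section \ref{remarks} discusses examples and the limits of the method.

\section{Iwasawa modules}\label{alg}

\subsection{Iwasawa invariants}\label{inv}

Throughout, $p$ is odd and $G$ is a uniform pro-$p$ group of dimension $d\ge1$. We use the following facts from \cite[Chapters 3 and 4]{DSMS}. The set $G_n=G^{p^n}$ of $p^n$-th powers is a uniform normal subgroup of index $p^{dn}$. Every closed subgroup of $G$ is generated by $d$ elements. An element outside $G_{c+1}$ has order at least $p^{n-c}$ in $G/G_n$.

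For a finite abelian $p$-group $B$, put $e(B)=\log_p|B|$. For a finitely generated $\Zp$-module $B$, put $\rk B=\dim_{\Fp}B/p$. If $K$ is a finite group, then $\nu_K\in\Z[K]$ is the sum of its elements. We write $\varphi$ for Euler's function. Implied constants may depend on the group, the module and the extension, but never on the layer.

Put $\La=\Zp\ps{G}$ and $\Omega=\Fp\ps{G}$. The graded ring of $\Omega$ with respect to its maximal ideal $\mathfrak m$ is $\Fp[X_1,\dots,X_d]$ (see \cite[Theorem 7.24]{DSMS}). For a finitely generated $\Omega$-module $Y$, let $\delta(Y)$ be the Krull dimension of its graded module, with $\delta(0)=0$. Then $Y$ is torsion if and only if $\delta(Y)<d$. The graded ring of $\Fp[G/G_n]$ is a quotient of $\Fp[X_1,\dots,X_d]/(X_1^{p^n},\dots,X_d^{p^n})$. So $\mathfrak m^{dp^n}$ kills $Y_{G_n}$, and $\dim Y_{G_n}=O(p^{\delta(Y)n})$. If $U\subseteq G_n$ is an open normal subgroup of index $N$ in $G$, Nakayama's lemma gives
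\begin{equation}\label{hilbert}
\dim Y_U\le [G_n:U]\dim Y_{G_n}=O\big(Np^{-(d-\delta(Y))n}\big).
\end{equation}

Let $M$ be a finitely generated torsion $\La$-module. By \cite[Proposition 1.11]{Ho} and \cite[Theorem 3.40]{V02}, there is a map $M[p^\infty]\to\bigoplus_l\La/p^{\alpha_l}$ with pseudo-null kernel and cokernel, and
\[\mu_G(M):=\sum_l\alpha_l=\sum_{j\ge0}\rank_\Omega\big(p^jM[p^\infty]/p^{j+1}M[p^\infty]\big).\]
Put $M_f=M/M[p^\infty]$ and define the codimension
\[c(M)=d-\delta(M_f/p).\]
Every element of $M_f$ is killed by an element of $\La\setminus p\La$, so $c(M)\ge1$. If $M$ is pseudo-null and $d\ge2$, then $c(M)\ge2$. Indeed, $M_f/p$ then has grade at least $3$ over $\La$ by \cite[\S4]{Lev}. It therefore has grade at least $2$ over $\Omega$, and this grade equals $d-\delta$ for a nonzero module \cite[\S5]{AB}.

\begin{lemma}\label{modpk}
Choose $k_0\ge1$ such that $p^{k_0}M[p^\infty]=0$. Let $U\subseteq G_n$ be an open normal subgroup of index $N$ in $G$. Then
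\[\rk(p^{k_0}M_U)=O\big(Np^{-c(M)n}\big),\qquad e(M_U/p^k)=\mu_G(M)N+O(kNp^{-n})\quad(k\ge k_0).\]
\end{lemma}

\begin{proof}
Since $p^{k_0}M\cong M_f$, the first estimate follows from \eqref{hilbert}. It reduces the second estimate to the case $k=k_0$. The module $M'=M/p^{k_0}$ has the same $\mu$-invariant as $M$ by \cite[Lemma 2.1.1]{Lim}. Each $p^jM'/p^{j+1}M'$ contains a free $\Omega$-module with torsion quotient, so \eqref{hilbert} gives the upper bound. For the lower bound, take a map $M'\to\bigoplus_l\La/p^{\alpha_l}$ as above, with pseudo-null cokernel $Q$. Then $e(M'_U)\ge\mu_G(M)N-e(Q_U)$. The finitely many nonzero modules $p^jQ/p^{j+1}Q$ are torsion over $\Omega$, so $e(Q_U)=O(Np^{-n})$.
\end{proof}

\subsection{The commutative case}\label{comm}

Characters take their values in $\overline{\Q}_p^\times$, and $\ord_p(p)=1$.

\begin{lemma}\label{count}
Let $W\cong\Zp^r$, let $f\in\Zp\ps{W}$ be not divisible by $p$, and let $0<\eta\le1$. The number of characters $\chi$ of $W/p^nW$ with $\ord_p\chi(f)\ge\eta$ is $O(p^{(r-1)n})$.
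\end{lemma}

\begin{proof}
We induct on $r$. For $r=0$ there is no such character. Otherwise write $W=W'\times\Zp$ and $f=\sum_kf_kT^k$ with $f_k\in\Zp\ps{W'}$. Choose $D\ge1$ such that $f_0,\dots,f_D$ generate the same ideal as all the $f_k$. One of them, say $f'$, is not divisible by $p$. By induction, the characters $\chi$ whose restriction $\chi'$ to $W'$ has $\ord_p\chi'(f')\ge\eta/2$ number $O(p^{(r-1)n})$.

Fix any other $\chi'$. By Weierstrass preparation, $\sum_k\chi'(f_k)T^k$ is the product of a constant of valuation less than $\eta/2$, a unit, and a monic polynomial of degree at most $D$. If its value at $T=\zeta-1$ has valuation at least $\eta$, then $\ord_p(\zeta-1-\theta)>\eta/(2D)$ for some root $\theta$ of this polynomial. Two roots of unity $\zeta,\zeta'$ belonging to the same $\theta$ satisfy $\ord_p(\zeta/\zeta'-1)>\eta/(2D)$, which bounds the order of $\zeta/\zeta'$. So each such $\chi'$ contributes $O(1)$ characters.
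\end{proof}

\subsection{The split solvable case}\label{solv}

\begin{defn}
A \emph{scalar series} of $G$ is a chain $1=H_0\subset\dots\subset H_s=G$ of closed normal subgroups such that $W_j=H_j/H_{j-1}\cong\Zp^{r_j}$ with $r_j\ge1$, and $G$ acts on each $W_j$ by scalars. We call $G$ \emph{split solvable} if it has a scalar series.
\end{defn}

The scalars lie in $1+p\Zp$ because $G$ is pro-$p$. Fix a scalar series for the rest of this subsection. Since $G/H_j$ is torsion-free, the set $H_j^{p^n}$ of $p^n$-th powers in $H_j$ equals $H_j\cap G_n$. It is therefore a closed normal subgroup of $G$. For $\bn=(n_1,\dots,n_s)$ with $0=n_0<n_1\le\dots\le n_s$, put
\[U=U_{\bn}=\prod_{j=1}^sH_j^{p^{n_j}}\subseteq G_{n_1},\qquad \Delta=G/U,\qquad N=|\Delta|,\qquad g(\bn)=\min_{1\le j\le s}(n_j-n_{j-1}).\]
Put $q_j=p^{n_{j-1}}$, and let $Z_j$ be the image of $H_j^{q_j}$ in $\Delta$.

\begin{lemma}\label{Zj}
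We have $N=p^{\sum_jr_jn_j}$. The map $x\mapsto x^{q_j}$ induces a $G$-equivariant isomorphism $W_j/p^{n_j-n_{j-1}}W_j\cong Z_j$.
\end{lemma}

\begin{proof}
We have $H_j^{p^n}\cap H_{j-1}=H_{j-1}^{p^n}$. The modular law and downward induction on $j$ give $U\cap H_j=\prod_{l\le j}H_l^{p^{n_l}}$. The image of this group in $W_j$ is $p^{n_j}W_j$, which yields the formula for $N$. Next, $H_j^{q_j}/H_{j-1}^{q_j}\cong q_jW_j$. The subgroup $U\cap H_j^{q_j}$ contains $H_{j-1}^{q_j}$ and has image $p^{n_j}W_j$. So $Z_j\cong q_jW_j/p^{n_j}W_j$.
\end{proof}

We use this isomorphism to regard characters of $Z_j$ as characters of $W_j$. It also shows that every subgroup of $Z_j$ is normal in $\Delta$. For a character $\chi$ of $Z_j$ with kernel $K$, let $\eps_K\in\Q[Z_j]$ be the sum of the idempotents of all characters with kernel $K$. These characters are the Galois conjugates of $\chi$ over $\Qp$. The element $\eps_K$ is central in $\Qp[\Delta]$, and
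\begin{equation}\label{idem}
|Z_j|\,\eps_K\in\nu_K\Z[Z_j],\qquad \sum_K\eps_K=1,\qquad \prod_j|Z_j|\ \text{ divides }N.
\end{equation}

The next proposition is the main algebraic step.

\begin{proposition}\label{key}
Let $a\in\La\setminus p\La$. There are elements $f_j\in\Zp\ps{W_j}$ $(1\le j\le s)$, not divisible by $p$ and independent of $\bn$, with the following property. If $\chi_j$ is a nontrivial character of $Z_j$ with $\ord_p\chi_j(f_j)<1/2$ for each $j$, then $\eps=\prod_j\eps_{\ker\chi_j}$ satisfies
\[p^{d+1}N\eps\in\Zp[\Delta]\,a.\]
\end{proposition}

The proof needs two lemmas. Let $J_j$ be the kernel of $\La\to\Fp\ps{G/H_j}$. Thus $J_0=p\La$, and $J_s$ is the maximal ideal of $\La$.

\begin{lemma}\label{decomp}
Every $b\in\La\setminus J_{j-1}$ satisfies a congruence $b\equiv\sum_{i=1}^ku_ib_i\pmod{J_{j-1}}$ with $k\ge1$, where the $u_i\in\Zp\ps{H_j}$ have nonzero images in $\Fp\ps{W_j}$ and the $b_i\in\La$ are $\Fp$-linearly independent modulo $J_j$.
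\end{lemma}

\begin{proof}
As a left module over $R=\Fp\ps{W_j}$, we have $\La/J_{j-1}=\prod_\lambda Rv_\lambda$, where the $v_\lambda$ lift a topological basis of $\La/J_j$. Write $b=\sum u_\lambda v_\lambda$. As $R$ is Noetherian, finitely many nonzero coefficients $u_{\lambda_1},\dots,u_{\lambda_k}$ generate the ideal of all coefficients. Write $u_\lambda=\sum_iu_{\lambda_i}c_{i\lambda}$, choosing $c_{i\lambda_l}$ to be $1$ for $i=l$ and $0$ otherwise. Lifts of the $u_{\lambda_i}$ and of the elements $\sum_\lambda c_{i\lambda}v_\lambda$ have the required properties.
\end{proof}

Now let $\chi_j$ be any nontrivial character of $Z_j$, of order $p^{k_j}$, and define $\eps$ as in the proposition. Put
\[V=\Qp[\Delta]\eps,\qquad \mathcal L=\Zp[\Delta]\eps.\]
The ring $\La$ acts on $V$ by left multiplication. Let $\|\cdot\|_0$ be the norm on $V$ for which a $\Zp$-basis of $\mathcal L$ is orthonormal. All norms are ultrametric, and we use the same symbol for a norm and its operator norm.

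Choose a basis of each $W_j$ such that $\chi_j$ is trivial on all but the last basis element, and lift it to $H_j$. Listing these blocks in order gives elements $x_1,\dots,x_d$. Let $y_j$ be the last element of the $j$-th block. The closed subgroup $P_l$ generated by $x_1,\dots,x_l$ is normal in $G$, since $G$ acts on each $W_j$ by scalars. Put
\[w_0=1,\qquad w_j'=\frac1{2q_j},\qquad w_j=\frac1{q_j\varphi(p^{k_j})}.\]
Since $2\le\varphi(p^{k_j})\le p^{n_j-n_{j-1}}$, we have
\begin{equation}\label{weights}
w_j\le w_j'\le w_{j-1}/2.
\end{equation}
If $x_l$ lies in the $j$-th block, put $\omega_l=w_j$ when $x_l=y_j$, and $\omega_l=w_j'$ otherwise. Then $1/2\ge\omega_1\ge\dots\ge\omega_d>0$.

In the second case $x_l^{q_j}$ acts trivially on $V$. In the first case $y_j$ is a root of the $p^{k_j}q_j$-th cyclotomic polynomial on $V$. Thus $(y_j-1)^{1/w_j}$ acts as $p$ times a unit of the image of $\Zp[y_j]$. In both cases $1/\omega_l$ is an integer and
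\begin{equation}\label{power}
(x_l-1)^{1/\omega_l}\mathcal L\subseteq p\mathcal L.
\end{equation}

\begin{lemma}\label{norm}
There is a norm on $V$ such that $\|v\|_0\le\|v\|\le p^d\|v\|_0$ for all $v\in V$, and $\|z-1\|\le p^{-\omega_l}$ for all $l$ and all $z\in P_l$.
\end{lemma}

\begin{proof}
We construct inductively norms $\|\cdot\|_m$ with $\|v\|_0\le\|v\|_m\le p^m\|v\|_0$ which satisfy the second condition for $l\le m$. Given $\|\cdot\|_{m-1}$, put $x=x_m$, $t=x-1$, $\omega=\omega_m$ and
\[\|v\|_m=\sup_{k\ge0}\,p^{k\omega}\|t^kv\|_{m-1}.\]
By \eqref{power}, $\|t^kv\|_{m-1}\le p^{m-1-\lfloor k\omega\rfloor}\|v\|_0$. This gives the comparison with $\|\cdot\|_0$. Clearly $\|t\|_m\le p^{-\omega}$.

We must check that the bounds for $l<m$ survive. For real $\tau\ge0$, let $\mathcal F^\tau\subseteq\mathrm{End}(V)$ be the $\Zp$-span of the products
\[p^i(z_1-1)\cdots(z_k-1)\quad\text{with } i,k\ge0,\quad z_\kappa\in P_{l_\kappa},\quad l_\kappa<m,\quad i+\sum_\kappa\omega_{l_\kappa}\ge\tau.\]
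This filtration is multiplicative and stable under conjugation by $x$. Elements of $\mathcal F^\tau$ have norm at most $p^{-\tau}$ for $\|\cdot\|_{m-1}$.

Put $D(A)=xAx^{-1}-A$. Let $z\in P_l$, where $l<m$ and $x_l$ lies in the $j$-th block. Then $xzx^{-1}z^{-1}=(z^u)^ph$ with $u\in\Zp$ and $h\in H_{j-1}$. The binomial theorem gives $(z^u)^p-1\in\mathcal F^{2\omega_l}$, and \eqref{weights} gives $h-1\in\mathcal F^{2\omega_l}$. Therefore
\[D(z-1)=\big((z^u)^ph-1\big)z\in\mathcal F^{2\omega_l}\subseteq\mathcal F^{\omega_l+\omega}.\]
Since $D(AA')=D(A)\,xA'x^{-1}+A\,D(A')$, it follows that $D\mathcal F^\tau\subseteq\mathcal F^{\tau+\omega}$. The identity $tA=(A+D(A))t+D(A)$ now shows by induction on $k$ that
\[t^k\mathcal F^\tau\subseteq\sum_{i=0}^k\mathcal F^{\tau+(k-i)\omega}\,t^i.\]
Hence for $A\in\mathcal F^\tau$ we have
\[p^{k\omega}\|t^kAv\|_{m-1}\le p^{-\tau}\max_{i\le k}p^{i\omega}\|t^iv\|_{m-1}\le p^{-\tau}\|v\|_m.\]
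So $\|A\|_m\le p^{-\tau}$, which gives the bounds for $l<m$. Finally, the condition $\|z-1\|_m\le p^{-\omega}$ is preserved under products, and it holds for $x$ and on $P_{m-1}$. It therefore holds on the finite image of $P_m$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
We define finite sets $\mathcal B_j\subseteq\La\setminus J_j$, starting with $\mathcal B_0=\{a\}$. For each $b\in\mathcal B_{j-1}$, fix a congruence as in Lemma \ref{decomp}. Let $\mathcal B_j$ consist of all the resulting elements $\sum_ic_ib_i$, where the $c_i\in\{0,\dots,p-1\}$ are not all zero. Let $f_j$ be the product of the images in $\Zp\ps{W_j}$ of all the $u_i$ that occur. It is not divisible by $p$, and it does not depend on $\bn$.

Let the $\chi_j$ be as in the proposition, and equip $V$ with the norm of Lemma \ref{norm}. Every element of $\La$ has operator norm at most $1$. Put $t_j=y_j-1$. We have $\|t_j\|\le p^{-w_j}$, and $t_j^{1/w_j}$ acts as $p$ times an isometry. Hence
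\begin{equation}\label{similar}
\|t_jv\|=p^{-w_j}\|v\|\quad\text{for all }v\in V.
\end{equation}

We claim that for each $b\in\mathcal B_j$ there is $\beta<w_j$ such that $\|bv\|=p^{-\beta}\|v\|$ for all $v$. For $j=s$ the element $b$ is a unit, and we take $\beta=0$. Assume the claim for $j$, and let $b\in\mathcal B_{j-1}$, with its congruence $b\equiv\sum u_ib_i$.

Write $y_j=x_l$, and let $J'$ be the kernel of $\La\to\Fp\ps{G/P_{l-1}}$, where $P_0=1$. It contains $J_{j-1}$, and its elements have norm at most $p^{-w_j'}$. Modulo $J'$, each $u_i$ is a power series $\bar u_i(t_j)$ over $\Fp$, and $\chi_j(u_i)\equiv\bar u_i(\chi_j(y_j)-1)\pmod p$. Since $\ord_p\chi_j(u_i)<1/2$, the order of vanishing of $\bar u_i$ is less than the integer $\varphi(p^{k_j})/2$. The least of these orders, say $\alpha$, therefore satisfies
\[(\alpha+1)w_j\le w_j'.\]
Collecting the coefficients of $t_j^\alpha$, we get
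\[b=t_j^\alpha b'+b'',\qquad b'\in\mathcal B_j,\qquad b''\in t_j^{\alpha+1}\La+J'.\]
In particular $\|b''\|\le p^{-(\alpha+1)w_j}$. By \eqref{similar} and the inductive hypothesis, $t_j^\alpha b'$ multiplies all norms by $p^{-\beta}$ for some $\beta<(\alpha+1)w_j$. The ultrametric inequality shows that $b$ does the same. Since $\beta<w'_j<w_{j-1}$, the claim follows.

In particular $\|av\|\ge p^{-1}\|v\|$ for all $v$. So there is $v\in V$ with $av=\eps$, and $\|v\|_0\le p\|\eps\|\le p^{d+1}$. As $V$ is a finite-dimensional algebra with identity $\eps$, we also have $va=\eps$. By \eqref{idem}, $p^{d+1}Nv\in N\mathcal L\subseteq\Zp[\Delta]$, which proves the proposition.
\end{proof}

\begin{proposition}\label{subfields}
Let $M$ be a finitely generated torsion $\La$-module. There is an integer $C$ such that, for every $\bn$, some family $\mathcal K$ of subgroups of $\Delta$ satisfies
\[p^CN\,M_U\subseteq\sum_{K\in\mathcal K}\nu_KM_U,\qquad \sum_{K\in\mathcal K}\frac1{|K|}=O\big(p^{-g(\bn)}\big).\]
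\end{proposition}

\begin{proof}
Choose finitely many generators of $M$. For a suitable integer $C_0$, each of them is killed by an element $p^{C_0}a$ with $a\notin p\La$. Apply Proposition \ref{key} to each such $a$, and let $f_j$ now denote the product of the resulting elements of $\Zp\ps{W_j}$. Call a character $\chi$ of $Z_j$ exceptional if it is trivial or if $\ord_p\chi(f_j)\ge1/2$. Let $\mathcal K_j$ be the set of kernels of exceptional characters of $Z_j$, and put $\mathcal K=\bigcup_j\mathcal K_j$.

A group $K\in\mathcal K_j$ is the kernel of at least $[Z_j:K]/2$ characters, and all of them are exceptional. By Lemma \ref{count},
\[\sum_{K\in\mathcal K_j}\frac1{|K|}\le\frac{2\,\#\{\text{exceptional characters of }Z_j\}}{|Z_j|}=O\big(p^{-(n_j-n_{j-1})}\big).\]
Put $C=C_0+d+1$. Write $1$ as the sum of the products $\eps=\prod_j\eps_{K_j}$. If some $K_j$ lies in $\mathcal K_j$, then $N\eps\in\nu_{K_j}\Zp[\Delta]$ by \eqref{idem}. Otherwise the central element $p^CN\eps$ kills each generator of $M_U$ by Proposition \ref{key}, and so it kills $M_U$. Summing over $\eps$ gives the inclusion.
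\end{proof}

\subsection{Groups with a quotient $\Zp$}\label{quot}

Now let $G$ be any uniform group with a closed normal subgroup $H$ such that $G/H\cong\Zp$. As before, $H^{p^n}=H\cap G_n$. In particular $[G,H]\subseteq H^p$, and $H$ is uniform. For $m\ge n\ge1$, the normal subgroup $U_{n,m}=H^{p^n}G_m$ has index $p^{(d-1)n+m}$. The following is Iwasawa's classical computation, made uniform in $n$.

\begin{proposition}\label{classical}
Let $M$ be a $\La$-module which is finitely generated over $\Zp\ps{H}$. There is an integer $C\ge0$ such that, whenever $m\ge n+C$, the groups $U=U_{n,m}$ and $K=U_{n,n+C}/U$ satisfy $p^{m-n-C}M_U\subseteq\nu_KM_U$.
\end{proposition}

\begin{proof}
Let $\gamma\in G$ lift a generator of $G/H$. Put $Y=M/p$, and let $I$ be the augmentation ideal of $\Fp\ps{H}$. Some power $\sigma=\gamma^{p^{C_0}}$ acts trivially on the finite group $Y/IY$. It also acts trivially on $I/I^2=H/H^p$, and hence on every $I^kY/I^{k+1}Y$. Since $I^{dp^n}$ kills $Y_U$, so does $(\sigma-1)^{p^{n+d}}$. Thus, with $C=C_0+d$ and $z=\gamma^{p^{n+C}}$, we have $(z-1)M_U\subseteq pM_U$.

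The group $K$ is cyclic of order $q=p^{m-n-C}$ and is generated by $z$. So $\nu_K=\sum_{k\ge0}\binom q{k+1}(z-1)^k$. As $p$ is odd, $pq$ divides $\binom q{k+1}p^k$ for $k\ge1$. Hence $qM_U\subseteq\nu_KM_U+pqM_U$, and Nakayama's lemma finishes the proof.
\end{proof}

\subsection{Finite $p$-groups}

For a finite group $\Delta$, let $b(\Delta)$ be the largest degree of an irreducible character. It is at most the index of any abelian subgroup.

\begin{proposition}\label{exponent}
Let $\Delta$ be a $p$-group of order $N$, and let $B$ be a finite $\Zp[\Delta]$-module. Suppose that $e(\nu_KB)\le\tau[\Delta:K]$ for every subgroup $K$. Then $B$ is killed by $p^fN^2$, where $f=\lceil2\tau b(\Delta)\rceil$.
\end{proposition}

\begin{proof}
An irreducible character $\chi$ of $\Delta$ is induced from a linear character $\lambda$ of a subgroup $H$. Put $K=\ker\lambda$ and $[H:K]=p^k$. Let $\eps\in\Q[H]$ be the sum of the idempotents of the Galois conjugates of $\lambda$. Then $\theta=|H|\eps$ lies in $\nu_K\Z[H]$, so
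\[e(\theta B)\le\tau\chi(1)p^k.\]
On the other hand, $\theta B$ is a module over $\Zp[H]\eps\cong\Zp[\mu_{p^k}]$. This is a discrete valuation ring with residue field $\Fp$ and ramification index at least $p^k/2$. Hence $p^f\theta$ kills $B$, and so do its conjugates under $\Delta$.

Let $\eps_\chi$ be the sum of the central idempotents of the distinct Galois conjugates of $\chi$. The formula for an induced character gives
\[\sum_{x\in\Delta/H}x\eps x^{-1}=r\eps_\chi,\qquad r=[\Q(\lambda):\Q(\chi)].\]
Since $r$ divides $\varphi(p^k)$, the integer $r|H|$ divides $N^2$ in $\Zp$. So $p^fN^2\eps_\chi$ kills $B$. The distinct $\eps_\chi$ add up to $1$, which proves the proposition.
\end{proof}

\section{Arithmetic preliminaries}\label{arith}

From now on, $F$ is a number field and $F_\infty/F$ is a Galois extension with uniform Galois group $G$, in which only finitely many primes ramify. Let $S$ consist of these primes, the primes above $p$ and the infinite primes. For a number field $L$, put
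\[e_i(L)=\ord_p\big|K_{2i-2}(\Op_L)_{\mathrm{tors}}\big|.\]
Thus $e_1(L)=\ord_ph(L)$. We call $i$ \emph{admissible} if $i=1$, or if $F$ is totally real and $i\ge2$ is even. In the latter case $F_\infty$ is totally real, because $p$ is odd.

Fix an admissible $i$, and let $L$ run over the finite extensions of $F$ in $F_\infty$. If $i=1$, put $B(L)=\mathrm{Cl}(L)[p^\infty]$, and let $M_1$ be the Galois group of the maximal unramified abelian pro-$p$ extension of $F_\infty$. If $i\ge2$, put
\[B(L)=H^2(G_S(L),\Zp(i)),\qquad M_i=H^2_{\mathrm{Iw},S}(F_\infty/F,\Zp(i))=\varprojlim_LB(L).\]
In this case the theorem of Rost--Voevodsky and Soul\'e's localization sequence give an exact sequence
\begin{equation}\label{loc}
0\longrightarrow K_{2i-2}(\Op_L)[p^\infty]\longrightarrow B(L)\longrightarrow\bigoplus_{w}\Zp/(|k_w|^{i-1}-1)\longrightarrow0.
\end{equation}
Here $w$ runs over the finite primes of $L$ above $S$ which do not divide $p$, and $k_w$ is the residue field. See \cite[Corollary 3.2.3, Lemma 3.2.4 and Remark 3.2.5]{Lim}.

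\subsection{Archimedean bounds}

Let $E$ be a number field of degree $k$, with discriminant $D_E$ and root discriminant $\rd(E)=|D_E|^{1/k}$. By Minkowski's theorem, every ideal class contains an integral ideal of norm at most $|D_E|^{1/2}$. Hence
\begin{equation}\label{mink}
h(E)\le|D_E|\,\zeta_E(2)\le(2\rd(E))^k.
\end{equation}
Recall also that $\rd(E)\le\rd(L)$ when $E\subseteq L$.

\begin{corollary}\label{expcor}
Let $L/F$ be any Galois extension whose group $\Delta$ is a finite $p$-group. The exponent of $\mathrm{Cl}(L)[p^\infty]$ is at most
\[p\,|\Delta|^2\,(2\rd(L))^{2b(\Delta)[F:\Q]}.\]
\end{corollary}

\begin{proof}
The action of $\nu_K$ on $\mathrm{Cl}(L)$ factors through $\mathrm{Cl}(L^K)$. By \eqref{mink}, Proposition \ref{exponent} applies with $\tau=[F:\Q]\log_p(2\rd(L))$.
\end{proof}

\begin{lemma}\label{size}
Let $L\subseteq F_\infty$ be Galois over $F$ of degree $N>1$. For every subgroup $K$ of $\Gal(L/F)$,
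\[e(\nu_KB(L))\le e(B(L^K))=O\Big(\frac{N\log N}{|K|}\Big).\]
\end{lemma}

\begin{proof}
The inequality holds because $\nu_K$ factors through $B(L^K)$. Let $\Pi$ be the product of the rational primes below $S$. At a prime $w$ of $L$ with ramification index $e_w$ over $F$, the exponent of the different is at most $e_w-1+\ord_w(e_w)$ (see \cite[Chapter III, \S6]{SeL}). As $e_w$ divides $N$, the different of $L/F$ divides $\Pi N$. Thus $E=L^K$ has $\rd(E)\le\rd(F)\Pi N$. For $i=1$ we conclude by \eqref{mink}.

Let $i\ge2$ and $k=[E:\Q]$. Let $w_i(E)$ be the largest integer $w$ such that $\Gal(E(\mu_w)/E)$ is killed by $i$. The number $w_i(E)\zeta_E(1-i)$ is a nonzero integer by \cite{DR}. Its $p$-adic valuation is $e_i(E)$, by \cite[Theorem 1.6]{Wi} and \cite[Corollary 3.2.3]{Lim}. The functional equation gives
\[|\zeta_E(1-i)|=|D_E|^{i-1/2}\Big(\frac{2\,(i-1)!}{(2\pi)^i}\Big)^k\zeta_E(i),\qquad \zeta_E(i)\le2^k.\]
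The group $(\Z/w_i(E))^\times$ is killed by $ik$, so $w_i(E)$ divides $(2^{ik}-1)(3^{ik}-1)$. Hence $e_i(E)=O(k\log N)$. Finally, the last term of \eqref{loc} for $E$ has order at most $\Pi^{(i-1)k}$.
\end{proof}

\subsection{Descent}

In this subsection, $U\subseteq G_n$ is an open normal subgroup of $G$, with $n\ge1$. We write $L$ for its fixed field, $\Delta=G/U$ and $N=|\Delta|$. The inertia group of a ramified prime contains a nontrivial element of $G$. Its order in $G/G_n$ is at least a constant times $p^n$. Therefore
\begin{equation}\label{primes}
\text{$L$ has $O(Np^{-n})$ primes above the primes that ramify in $F_\infty/F$.}
\end{equation}

\begin{lemma}\label{descent}
The $\La$-module $M_i$ is finitely generated and torsion. There is a $\Delta$-homomorphism $(M_i)_U\to B(L)$ whose kernel is generated over $\Zp$ by $O(Np^{-n})$ elements, and whose cokernel is generated by $d$ elements.
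\end{lemma}

\begin{proof}
For $i\ge2$, see \cite[Propositions 4.1.1 and 4.1.5]{Lim}. The map is then an isomorphism. For $i=1$ we recall the standard argument. Let $\mathcal U$ be the Galois group over $L$ of the extension defining $M_1$. There is an exact sequence
\[H_2(U,\Zp)\longrightarrow(M_1)_U\longrightarrow\mathcal U^{\mathrm{ab}}\longrightarrow U^{\mathrm{ab}}\longrightarrow0.\]
By class field theory, $B(L)$ is the quotient of $\mathcal U^{\mathrm{ab}}$ by the subgroup $\mathcal I$ generated by the inertia groups. The cokernel of $(M_1)_U\to B(L)$ is thus a quotient of $U^{\mathrm{ab}}$. The kernel is an extension of a subgroup of $\mathcal I$ by a quotient of $H_2(U,\Zp)$.

Each inertia group of $\mathcal U$ embeds in $G$, so $\rk\mathcal I=O(Np^{-n})$ by \eqref{primes}. Shapiro's lemma and Lazard's computation of the cohomology of a uniform group \cite{Laz} give
\[\rk H_2(U,\Zp)\le[G_n:U]\dim H_2(G_n,\Fp)=\binom d2Np^{-dn}.\]
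This bounds the kernel. Taking $U=G_n$, we find that $(M_1)_{G_n}$ is finitely generated over $\Zp$, of rank $O(p^{(d-1)n})$. So $M_1$ is finitely generated by Nakayama's lemma, and it is torsion by \cite[Theorem 1.10]{Har}.
\end{proof}

Let $B'(L)$ be the image of $(M_i)_U$ in $B(L)$. Put $\mu_i=\mu_G(M_i)$, and choose $k_0$ for $M_i$ as in Lemma \ref{modpk}.

\begin{proposition}\label{reduce}
$(a)$ The group $B(L)$ is killed by $p^f$ for some $f=O(b(\Delta)\log N)$. Moreover, $e(B(L)/B'(L))=O(b(\Delta)\log N)$.

$(b)$ For every $k\ge k_0$,
\[e_i(L)=\mu_iN+e\big(p^kB'(L)\big)+O\big((k+\log N)Np^{-n}\big).\]
\end{proposition}

\begin{proof}
Part (a) follows from Proposition \ref{exponent} and Lemmas \ref{size} and \ref{descent}. For (b), write
\[e(B(L))=e\big(B(L)/B'(L)\big)+e\big(B'(L)/p^k\big)+e\big(p^kB'(L)\big).\]
The group $\Delta$ has an element of order at least $p^n$, so $b(\Delta)\le Np^{-n}$. By (a), the first term is $O(Np^{-n}\log N)$. By Lemmas \ref{descent} and \ref{modpk}, the second term is $\mu_iN+O(kNp^{-n})$. This settles the case $i=1$.

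For $i\ge2$, the residue degrees in $L/F$ are powers of $p$ dividing $N$. So $\ord_p(|k_w|^{i-1}-1)=O(\log N)$ for each $w$ in \eqref{loc}. By \eqref{primes}, we get $e(B(L))-e_i(L)=O(Np^{-n}\log N)$.
\end{proof}

\section{Main results}\label{results}

We keep the setting of Section \ref{arith}. In particular, the case $i=1$ of each theorem concerns class numbers, over an arbitrary number field $F$.

\subsection{Growth in split solvable extensions}

\begin{theorem}\label{main}
Let $i$ be admissible, and suppose that $G$ has a scalar series $1=H_0\subset\dots\subset H_s=G$. For $0<n_1\le\dots\le n_s$, let $F_{\bn}$ be the fixed field of $\prod_jH_j^{p^{n_j}}$, and put $N=[F_{\bn}:F]$. Then, uniformly in $\bn$,
\[e_i(F_{\bn})=\mu_iN+O\big(p^{-g(\bn)}N\log N\big).\]
\end{theorem}

\begin{proof}
Apply Proposition \ref{subfields} to $M_i$, enlarging $C$ so that $C\ge k_0$. Define $k$ by $p^k=p^CN$. Then $p^kB'(F_{\bn})\subseteq\sum_{K\in\mathcal K}\nu_KB(F_{\bn})$. By Lemma \ref{size},
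\[e\big(p^kB'(F_{\bn})\big)=O\Big(N\log N\sum_{K\in\mathcal K}\frac1{|K|}\Big)=O\big(p^{-g(\bn)}N\log N\big).\]
Now apply Proposition \ref{reduce}(b) with $n=n_1$, noting that $n_1\ge g(\bn)$ and $k=O(\log N)$.
\end{proof}

\begin{corollary}\label{maincor}
In the setting of Theorem \ref{main}, the ratio $e_i(F_{\bn})/N$ tends to $\mu_i$ whenever $g(\bn)-\log_pn_s\to\infty$. In particular, the following hold as $n\to\infty$.

$(a)$ If $n_j=\lfloor a_jn\rfloor$ for fixed real numbers $0<a_1<\dots<a_s$, then $e_i(F_{\bn})=\mu_iN+O(N^{1-\eta})$ for some $\eta>0$.

$(b)$ If $n_j=n+2(j-1)\lceil\log_pn\rceil$, then $e_i(F_{\bn})=\mu_iN+O(N/n)$. Here $F_{\bn}$ contains the fixed field $F_n$ of $G_n$, and $[F_{\bn}:F_n]$ is bounded by a fixed power of $n$.
\end{corollary}

\begin{proof}
By Lemma \ref{Zj}, we have $N=p^{\sum r_jn_j}$, and so $\log N=O(n_s)$. Each assertion follows on substituting in the theorem.
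\end{proof}

\subsection{Growth in general extensions}

We now allow $G$ to be any uniform group. Let $F_n$ be the fixed field of $G_n$, and put $b_n=b(G/G_n)$.

\begin{theorem}\label{standard}
Let $i$ be admissible, and put $c=c(M_i)$. Then
\[e_i(F_n)=\mu_ip^{dn}+O\big(np^{(d-1)n}+nb_np^{(d-c)n}\big).\]
In particular, if $b_n=O(p^{(c-1)n})$, then
\[e_i(F_n)=\mu_ip^{dn}+O\big(np^{(d-1)n}\big).\]
\end{theorem}

\begin{proof}
By Lemma \ref{modpk}, the group $p^{k_0}B'(F_n)$ is generated by $O(p^{(d-c)n})$ elements. By Proposition \ref{reduce}(a), it is killed by $p^f$ with $f=O(nb_n)$. The theorem follows from Proposition \ref{reduce}(b) with $k=k_0$.
\end{proof}

\begin{remark}
The orbit method \cite{JZ} gives $b_n=O(p^{hn})$, where $2h$ is the largest dimension of a coadjoint orbit of $G$. So the second formula holds as soon as $c(M_i)>h$. This condition is automatic for commutative $G$. For $h=1$ it holds whenever $M_i/M_i[p^\infty]$ is pseudo-null.
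\end{remark}

\begin{theorem}\label{cyc}
Let $i$ be admissible. Suppose that $G/H\cong\Zp$ for a closed normal subgroup $H$, and that $M_i$ is finitely generated over $\Zp\ps{H}$. Let $F_{n,m}$ be the fixed field of $H^{p^n}G_m$. Then, uniformly in $m\ge n\ge1$,
\[e_i(F_{n,m})=O\big(np^{dn}+mp^{(d-1)n}\big).\]
In particular, $e_i(F_{n,m})=o([F_{n,m}:F])$ whenever $m-n-\log_pn\to\infty$.
\end{theorem}

\begin{proof}
Let $C$ be as in Proposition \ref{classical}. If $m<n+C$, the estimate follows from Lemma \ref{size}. Otherwise put $L=F_{n,m}$ and $q=p^{m-n-C}$, so that
\[e_i(L)\le e\big(B(L)/B'(L)\big)+e\big(B'(L)/q\big)+e\big(qB'(L)\big).\]
The group $\Gal(L/F)$ has a cyclic subgroup of index at most $p^{(d-1)n}$. So the first term is $O(mp^{(d-1)n})$ by Proposition \ref{reduce}(a). The second term satisfies the same bound, since the hypothesis on $M_i$ gives $\rk B'(L)=O(p^{(d-1)n})$. By Proposition \ref{classical}, the third term is at most $e(B(F_{n,n+C}))$. This is $O(np^{dn})$, by Lemma \ref{size} applied to $F_{n,n+C}$.
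\end{proof}

\section{Some further remarks}\label{remarks}

\subsection{Examples}

Every nilpotent uniform group has a scalar series, namely its upper central series. So Theorem \ref{main} applies to all such extensions.

It also applies to Kummer extensions. Suppose that $F$ contains a primitive $p$-th root of unity $\zeta_p$, and that $\zeta_p,a_1,\dots,a_r$ are independent in $F^\times/F^{\times p}$, with $r\ge1$. Let $F_\infty$ be obtained by adjoining all $p$-power roots of the $a_l$. Then $G=\Zp^r\rtimes(1+p\Zp)$, and $1\subset\Zp^r\subset G$ is a scalar series.

\begin{corollary}
With this notation, uniformly in $m\ge n\ge1$,
\[\ord_ph\Big(F\big(\mu_{p^{m+1}},a_1^{1/p^n},\dots,a_r^{1/p^n}\big)\Big)=\mu_G(M_1)\,p^{rn+m}+O\Big(m\big(p^{(r-1)n+m}+p^{(r+1)n}\big)\Big).\]
\end{corollary}

For totally real examples, take a CM field $F'$ containing $\zeta_p$, and an element $a\in F'$ with $a\bar a=1$ which is not a root of unity. The maximal real subfield of $F'(\mu_{p^\infty},a^{1/p^\infty})$ is a noncommutative $\Zp\rtimes\Zp$-extension of the maximal real subfield of $F'$. Theorem \ref{main} applies to $K_{2i-2}$ in this extension for every even $i\ge2$.

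We turn to the basic non-solvable example.

\begin{corollary}
Let $E$ be an elliptic curve without complex multiplication over a number field $F$.

$(a)$ If the unramified Iwasawa module of $F(E[p^\infty])$ is pseudo-null, then
\[\ord_ph\big(F(E[p^n])\big)=O(np^{3n}).\]

$(b)$ If $F=\Q$ and $E$ has a rational $p$-isogeny, then unconditionally, for $m\ge n\ge1$,
\[\ord_ph\big(\Q(E[p^n],\mu_{p^m})\big)=O\big(np^{4n}+mp^{3n}\big).\]
\end{corollary}

\begin{proof}
By Serre's theorem \cite{Se72}, there is $k\ge1$ such that $G=\Gal(F(E[p^\infty])/F(E[p^k]))$ is the principal congruence subgroup of level $p^k$ in $\mathrm{GL}_2(\Zp)$. The irreducible characters of $\mathrm{GL}_2(\Z/p^n)$ have degree at most $(p+1)p^{n-1}$ (see \cite{Onn}). Hence $b_n=O(p^n)$. A pseudo-null module has $\mu=0$ and $c\ge2$, so (a) follows from Theorem \ref{standard}.

In (b), the field $\Q(E[p^k])$ is a Galois $p$-extension of an abelian field. Its cyclotomic $\mu$-invariant therefore vanishes, by \cite{FW} and \cite{Iw73}. Consequently $M_1$ is finitely generated over $\Zp\ps{H}$, where $H=G\cap\mathrm{SL}_2(\Zp)$ (see \cite[\S3]{HS}). The fixed field of $H^{p^n}G_m$ is $\Q(E[p^{n+k}],\mu_{p^{m+k}})$. So Theorem \ref{cyc} proves (b) for $n>k$, and Iwasawa's formula covers the finitely many remaining $n$.
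\end{proof}

\subsection{Limits of the method}\label{limits}

The admissibility of $i$ was used only in Lemma \ref{size}. So the three theorems hold for any $F$ and any $i\ge2$ such that $e_i(E)=O(\log|D_E|+[E:\Q])$ for the finite extensions $E$ of $F$ in $F_\infty$. This would follow from a form of Soul\'e's conjecture \cite{Sou} that is uniform in the degree.

Finally, our inputs do not suffice to remove the gaps in Theorem \ref{main} or the codimension condition in Theorem \ref{standard}. The following example is a $p$-adic counterpart of Kammeyer's counterexample to determinant approximation \cite{Kam}. Let $G$ be the uniform Heisenberg group generated by $x,y,z$, with $z$ central and $xyx^{-1}=yz^p$. Here $d=3$ and $b_n=p^{n-1}$.

\begin{proposition}
Let $M=\La/\La a$ with $a=y-1-px$. Then $\mu_G(M)=0$ and $c(M)=1$. For every open subgroup $U$, the group $M_U$ is finite and $e(M_U)\le[G:U]\log_p(p+2)$. Nevertheless,
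\[e(M_{G_n})\ge(p-1)p^{3n-2}\quad\text{for all }n\ge1.\]
\end{proposition}

\begin{proof}
Since $\Omega$ is a domain, $M$ has no $p$-torsion. Also $M/p=\Omega/\Omega(y-1)$ has $\delta=2$. This gives the values of $\mu_G(M)$ and $c(M)$.

Let $\rho$ be an irreducible representation of $G/G_n$, and let the scalar $\zeta=\rho(z)^p$ have order $q$. Then $\rho$ has degree $q$. The operator $\rho(y)$ has eigenvalues $\beta\zeta^j$ for $0\le j<q$. The operator $\rho(x)$ permutes the eigenlines cyclically, with $\rho(x)^q=\alpha$. Here $\alpha$ and $\beta$ are $p$-power roots of unity. As $q$ is odd,
\[\det\rho(a)=\beta^q-1-p^q\alpha.\]
This is nonzero, because $\beta^q-1$ is either zero or of valuation less than $1$. Hence every $M_U$ is finite. It is the cokernel of an integer matrix of size $[G:U]$ whose rows have length at most $p+2$. Hadamard's inequality then gives the upper bound.

We have $e(M_{G_n})=\sum_\rho\deg\rho\cdot\ord_p\det\rho(a)$, and every term is nonnegative. Put $q=p^{n-1}$. The elements $z$ and $y^q$ generate a central subgroup $\Z/p^n\times\Z/p$ of $G/G_n$. So the representations with $\rho(z)$ of order $p^n$ and $\rho(y^q)=1$ satisfy $\sum(\deg\rho)^2=(p-1)p^{3n-2}$. Each of them has $\ord_p\det\rho(a)=\deg\rho$, which gives the lower bound.
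\end{proof}

We do not know whether this behaviour can occur for the class groups in a finitely ramified $p$-adic Lie extension of a number field.

\end{document}
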